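# The exact cost of having only one tape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much time an infinite time Turing machine loses when it is confined to one tape. For every recursive limit ordinal $\omega+\beta$, the sets decidable in $\omega+\beta$ steps are one-tape decidable in $\omega^2+\beta$ steps plus a finite constant, and some of them require $\omega^2+\beta$ steps. The stretch function takes exactly $\omega^2+1$ steps. This answers both of the efficiency questions of Hamkins and Seabold. The same method shows that no one-tape machine, however long it runs, can flip the digits of its input in the square positions. In finite time, it separates determinism from nondeterminism for linear bounded automata that have no auxiliary symbols.

The infinite time Turing machines of [HamLew00] carry Turing computation into transfinite time. Hamkins and Seabold [HamSea01] asked how much of the theory depends on the machines having three tapes. They proved that one tape suffices to decide every decidable set and to compute every computable function whose range is not dense. By diagonalization, they also produced a computable function for which one tape does not suffice.

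Recall the one-tape model. A finite program controls a head on a tape with cells $0,1,2,\dots$, each holding $0$ or $1$. Successor steps are classical, and an attempt to move left from cell $0$ leaves the head in place. At a limit stage each cell takes the $\limsup$ of its earlier values, and the head returns to cell $0$ in a special *limit* state. The input fills the tape, so at the start there is no free space. The standard model has separate scratch and output tapes, which are initially blank.

Hamkins and Seabold make room by computing the *stretch* function
$$s(x)=\langle x(0)\,0\,0\,x(1)\,0\,0\cdots\rangle$$
in $\omega^2+1$ steps. They thereby simulate a decision procedure of length $\alpha$ in $\omega^2+\alpha+\omega$ steps. They ask whether $\alpha+1$ steps always suffice, and how long stretching must take. They show that it cannot be done in $\omega$ steps, leaving even $\omega+\omega$ open. Both problems are parts of one question.

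**Primary Question.** *What exactly does it cost to have only one tape?*

The answer, for deciding sets, is that the first $\omega$ steps cost $\omega^2$ and the later ones cost nothing extra. Before stage $\omega^2$ a one-tape machine cannot in general carry out even one unbounded search through its input. For functions the loss can be total, even when the function is classically computable.

**Main Theorems.**

1. *Let $\alpha=\omega+\beta$ be a recursive limit ordinal. Every set decidable in $\alpha$ steps is one-tape decidable in $\omega^2+\beta+k$ steps for some finite $k$, and some such set requires at least $\omega^2+\beta$ steps. In particular, simulation in $\alpha+1$ steps fails for every infinite $\alpha<\omega^3$.*
2. *Some $\Sigma^0_1$ set requires at least $\omega^2$ steps on one tape.*
3. *The optimal one-tape time for the stretch function is $\omega^2+1$.*
4. *Flipping a fixed set of digits is one-tape computable if and only if the set is eventually periodic. Likewise, a fixed permutation of the digits is one-tape computable if and only if it is eventually periodic.*
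5. *Some language in logarithmic space is accepted by a nondeterministic linear bounded automaton that writes only input symbols, but by no deterministic one.*

The transfinite lower bounds rest on one principle: a machine that forgets nothing about a random input cannot visit any cell very often, and this remains true through any finite number of limits. We use the crossing sequences of Hennie [Hen65]. Our counting argument is related to Kac's theorem on return times [Kac47], and to the count of configurations in the last theorem of [HamSea01]. For the connection between reversibility and the uniform measure in finite time, see [BarKarSal16].

We write $\mathbb R=2^\omega$, and $\mu$ for the fair coin measure. The first $i$ digits of $x$ form $x{\restriction}i$ and the others form $x[i,\infty)$. Concatenation is $*$, and $x+r$ is the digitwise sum modulo $2$. Two reals are *finite variants* if they differ in finitely many digits. For $0<i<j$, let
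$$x^{i,j}=(x{\restriction}j)*x[i,\infty),$$
which is $x$ with the block of digits in $[i,j)$ written twice.

As in [HamLew00], an infinite computation takes $\alpha$ steps when the step from stage $\alpha$ enters the halt state. Its *answer* is the first digit of its output. A program *decides* $A$ if it always halts, with answer $1$ exactly on $A$. Our lower bounds need nothing more, while the upper bound in Main Theorem 1 holds with all other output digits equal to $0$. "Decidable in $\alpha$ steps" means in at most $\alpha$ steps, and refers to three tapes unless we say otherwise.

## §1. A machine that forgets nothing can hardly move

Fix a one-tape program $q$ with set of states $Q$. *Phase $n$* of a computation consists of the stages $\omega\cdot n+t$ with $t$ finite. If the computation on $x$ reaches stage $\omega\cdot n$, let $y_n(x)$ be its tape at that stage. A *configuration* consists of a state, a head position and the contents of the whole tape.

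The *crossing sequence* of a phase at $i\geq1$ lists the states entered in the successive moves between cells $i-1$ and $i$. The *history* $H_n(x,i)$ is the tuple of crossing sequences at $i$ for phases $0,\dots,n-1$. It is *finite* if all these sequences are finite. The functions $y_n$ and $H_n$ are Borel.

Hennie's cut-and-paste argument survives the passage to limits.

**Splicing Lemma 1.1.** *Suppose that $x$ and $\tilde x$ reach stage $\omega\cdot n$, and that $H_n(x,i)=H_n(\tilde x,j)$ is finite. Then the input $(x{\restriction}i)*\tilde x[j,\infty)$ reaches stage $\omega\cdot n$ with tape $(y_n(x){\restriction}i)*y_n(\tilde x)[j,\infty)$.*

**Proof:** By induction it suffices to treat one phase. Cut each of the two given runs at its crossings, obtaining alternate left and right pieces. Since the crossing sequences agree, induction on the pieces shows that the run on the spliced tape alternates the left pieces of the first run with the right pieces of the second. The last piece is infinite, and it lies on the same side in both runs. Each cell therefore passes through the same values as its counterpart, apart from repetitions, and has the same $\limsup$. ∎

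We need two special cases.

**(P)** If $i<j$ and $H_n(x,i)=H_n(x,j)$ is finite, then $y_n(x^{i,j})=y_n(x)^{i,j}$. In phase $n$, as long as the head stays to the left of cell $i$, the two computations have the same state and head position, and their tapes remain related by $y\mapsto y^{i,j}$.

**(T)** If $x[m,\infty)=\tilde x[m,\infty)$ and $H_n(x,m)=H_n(\tilde x,m)$ is finite, then $y_n(x)[m,\infty)=y_n(\tilde x)[m,\infty)$. This holds because the spliced input is $x$ itself.

Two inputs *collide in phase $n$* if some configuration occurs in phase $n$ of both computations. The computations agree from then on, so the machine has forgotten which input it was given. Call a Borel set $X$ *$n$-separated* if all its members reach stage $\omega\cdot n$ and no two distinct finite variants in $X$ collide in a phase before phase $n$. Call $X$ *separated* if it is $n$-separated for all $n$.

**Crossing Lemma 1.2.** *From $q$, $n$ and a rational $\delta>0$ one can compute a nonempty finite set $\Gamma(n,\delta)$ of finite histories such that, for every $n$-separated $X$,*
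$$\limsup_{i\to\infty}\ \mu\{x\in X\mid H_n(x,i)\notin\Gamma(n,\delta)\}\leq\delta.$$

**Proof:** For $n=0$ there is only the empty history. Assume the lemma for $n$, and put
$$\Gamma=\Gamma(n,\delta/3),\qquad L=\lceil 3|Q||\Gamma|/\delta\rceil,\qquad \Gamma(n+1,\delta)=\Gamma\times Q^{\leq 2L}.$$
Let $X$ be $(n+1)$-separated, and fix $i$. Let $v(x)$ be the number of distinct configurations in phase $n$ that have the head on cell $i$. For $m>i$, let $v_m(x)$ count only those occurring before the head first reaches cell $m$ in that phase. Then $v_m(x)$ increases to $v(x)$.

Fix $m$, a real $z$ and a history $\gamma\in\Gamma$. Consider the inputs $x\in X$ with $x[m,\infty)=z$ and $H_n(x,m)=\gamma$. By (T), they begin phase $n$ with the same contents in all cells from $m$ on. The configurations counted by $v_m$ for these inputs therefore belong to a single set of size $|Q|2^m$. The inputs are finite variants of one another, so no configuration is counted for two of them. Hence their values of $v_m$ sum to at most $|Q|2^m$. Dividing by $2^m$, integrating over $z$ and summing over $\gamma$, we obtain
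$$\int_{\{x\in X\,\mid\, H_n(x,m)\in\Gamma\}}v_m\,d\mu\leq|Q||\Gamma|.$$
By Markov's inequality,
$$\mu\{x\in X\mid v_m(x)>L\}\leq\mu\{x\in X\mid H_n(x,m)\notin\Gamma\}+\delta/3.$$
Letting $m\to\infty$ gives $\mu\{x\in X\mid v(x)>L\}\leq2\delta/3$. This bound holds for every $i$.

Suppose that $v(x)\leq L$ and that phase $n$ repeats no configuration. Then the head arrives at cell $i$ at most $L$ times in that phase, so the crossing sequence at $i$ has length at most $2L$. If instead phase $n$ repeats a configuration, the head stays in a bounded region throughout the phase. The measure of the set of inputs of this second kind whose head reaches cell $i$ in phase $n$ tends to $0$ as $i\to\infty$.

It remains to exclude the inputs with $H_n(x,i)\notin\Gamma$. They contribute at most $\delta/3$ to the $\limsup$, for a total of $\delta$. ∎

It follows that histories recur, so that (P) can be applied. We will need to apply it to two inputs at once.

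**Recurrence Lemma 1.3.** *Let $X$ be $n$-separated, let $I$ be an infinite set of positive integers, and let $e\in\mathbb R$ have finitely many $1$s. For almost every $x$ with $x,x+e\in X$, there is an infinite subset of $I$ on which $H_n(x,\cdot)$ and $H_n(x+e,\cdot)$ are each constant and finite.*

**Proof:** Fix $\delta$. Let $B_i$ be the set of such $x$ for which one of the two histories at $i$ lies outside $\Gamma(n,\delta)$. Translation by $e$ preserves measure, so $\limsup_i\mu(B_i)\leq2\delta$. The set of $x$ lying in $B_i$ for all but finitely many $i\in I$ therefore has measure at most $2\delta$. Every other $x$ satisfies the conclusion, because $\Gamma(n,\delta)$ is finite. Now let $\delta\to0$. ∎

The tape at each limit also remains random, in a quantitative sense.

**Measure Lemma 1.4.** *If $X$ is separated and $S$ is Borel, then*
$$\mu\{x\in X\mid y_n(x)\in S\}\leq\delta+|\Gamma(n,\delta)|\,\mu(S).$$
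*Moreover, for almost every $x\in X$ and every $n$, either phase $n$ repeats a configuration or the head tends to infinity during it.*

**Proof:** Suppose first that $S$ is clopen, and take $m$ so large that membership in $S$ depends on the first $m$ digits. Consider the members of $X$ with a given tail $x[m,\infty)$ and a given history $H_n(x,m)\in\Gamma(n,\delta)$. Their tapes $y_n(x)$ are distinct, and by (T) they agree from $m$ on. So at most $2^m\mu(S)$ of these tapes lie in $S$. Integrate over the tails, sum over the histories and let $m\to\infty$. This proves the inequality for clopen sets. It passes to open sets by increasing unions, and to Borel sets by outer regularity.

If the head is bounded in phase $n$, then a configuration repeats. If it is unbounded but does not tend to infinity, then $H_{n+1}(x,i)$ is infinite for all large $i$. By the Recurrence Lemma this happens only on a null set. ∎

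## §2. Some simple functions are slow, and some are impossible

A machine computing a one-to-one function can forget nothing, so these lemmas apply to it directly. Call $f:\mathbb R\to\mathbb R$ *rigid* if, for all $0<i<j$, the equation
$$f(x^{i,j})=f(x)^{i,j}$$
holds only on a null set.

**Theorem 2.1.** *Let $f:\mathbb R\to\mathbb R$ be one-to-one and rigid. Every one-tape program computing $f$ takes at least $\omega^2$ steps on almost every input. If the range of $f$ contains almost every real, then $f$ is not one-tape computable at all.*

**Proof:** Suppose $q$ computes $f$. Distinct inputs never collide, so the set $X_n$ of inputs that halt in phase $n$ is $n$-separated. For almost every $x\in X_n$, the Recurrence Lemma gives $i<j$, beyond the finitely many cells visited in phase $n$, such that $H_n(x,i)=H_n(x,j)$ is finite. By (P), $f(x^{i,j})=f(x)^{i,j}$. Rigidity now implies that $X_n$ is null, which proves the first assertion.

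For the second, we use a measure version of the halting-string argument of [HamSea01]. Let $O$ be the set of tapes on which $q$, started in the limit state, halts in finitely many steps. Let $U$ be the set of resulting outputs. The set $O$ is a disjoint union of cylinders $[\sigma]$, where $\sigma$ is the part of the tape read before halting. The outputs obtained from $[\sigma]$ form a cylinder of the same measure. Hence $\mu(U)\leq\mu(O)$.

No input halts in finite time, since $X_0$ is both open and null. Every computation thus has a last limit stage, and so $U$ contains the range of $f$. If that range contains almost every real, then $\mu(O)=1$. The inputs reaching stage $\omega^2$ form a separated set of measure one. By the Measure Lemma, almost all of them have $y_1(x)\in O$. But those inputs halt before $\omega\cdot2$, a contradiction. ∎

The stretching algorithm of Hamkins and Seabold therefore cannot be shortened by even one step.

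**Stretch Theorem 2.2.** *The least $\alpha$ such that a one-tape machine computes the stretch function within $\alpha$ steps on every input is $\omega^2+1$. Every one-tape program for it takes at least $\omega^2$ steps almost everywhere.*

**Proof:** The upper bound is the Stretch Lemma of [HamSea01]. Put $d=j-i$. For large $k$,
$$s(x^{i,j})(k)=s(x)(k-3d)\qquad\text{and}\qquad s(x)^{i,j}(k)=s(x)(k-d).$$
If these agree for all large $k$, then $s(x)$ is eventually periodic, and hence so is $x$. Thus $s$ is rigid, and Theorem 2.1 gives the second sentence.

Suppose a program for $s$ halts at exactly stage $\omega^2$ on some input. Then, in the limit state, it responds to one of the two symbols by writing a fixed digit $c$ and halting. It cannot also halt at once on the other symbol, since this computation went past stage $\omega$. So every output produced at stage $\omega^2$ begins with $c$. Since $s(x)$ begins with $x(0)$, almost every $x$ with $x(0)\neq c$ takes at least $\omega^2+1$ steps. ∎

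Call a permutation $\pi$ of $\omega$ *eventually periodic* if there is $d>0$ with $\pi(k+d)=\pi(k)+d$ for all large $k$.

**Theorem 2.3.** *The function $x\mapsto x+r$ is one-tape computable if and only if $r$ is eventually periodic. For a permutation $\pi$ of $\omega$, the function $x\mapsto x\circ\pi$ is one-tape computable if and only if $\pi$ is eventually periodic.*

**Proof:** In the eventually periodic cases, one sweep to the right computes the function, with a bounded number of digits held in the finite control. The machine halts at stage $\omega$.

Both functions are bijections, so for the converse it suffices to prove rigidity. For $x\mapsto x+r$, the equation $f(x^{i,j})=f(x)^{i,j}$ says that $r=r^{i,j}$, which makes $r$ eventually periodic. For $x\mapsto x\circ\pi$, with $d=j-i$, it implies that
$$x(\pi(k)-d)=x(\pi(k-d))\quad\text{for all large }k.$$
If $\pi$ is not eventually periodic, the two positions differ for infinitely many $k$. Each position occurs in at most two of these pairs. So $x$ must agree on infinitely many disjoint pairs of positions, and this is a null event. ∎

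Thus the one-tape machines, which decide every $\Pi^1_1$ set, cannot flip the digits in the square positions. Nor can they reverse each block of digits $[2^k,2^{k+1})$. Both maps are classically computable involutions of Cantor space.

## §3. The first $\omega$ steps cost $\omega^2$

Deciding a set is a different matter, because the machine may be able to discard some of its input and work in the space so gained. We now design sets that allow it to discard nothing. The idea is that, at any distance along the tape, the input may yet call for any one of its earlier digits.

For $b\geq4$, say that $x$ *stutters at level $b$* if, for some $a<b$, the block of digits of $x$ in $[2^a,2^b)$ is followed at once by a copy of itself. This depends only on $x{\restriction}2^{b+1}$, and it has probability at most $b\,2^{-2^{b-1}}$. So the set $K$ of reals that never stutter is $\Pi^0_1$ and has measure greater than $49/50$.

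Let $\nu(b)$ be the exponent of $2$ in $b$. Define
$$G=\{x\notin K\mid x(\nu(b))=1,\text{ where }b\text{ is the least level at which }x\text{ stutters}\}.$$
This set is $\Sigma^0_1$. Call a set $A$ *guarded* if $A\setminus K=G$. A guarded set may be arbitrary on $K$.

For each $k$, let $I_k$ be the infinite set $\{2^b\mid b\geq4,\ \nu(b)=k\}$. Suppose that $x\in K$ and that $i<j=2^b$ lie in $I_k$. Then $x^{i,j}$ stutters at level $b$. It agrees with $x$ below $2^b$, so it stutters at no earlier level. Hence for every guarded $A$,
$$x^{i,j}\in A\iff x(k)=1.\tag{$\ast$}$$

**Guard Lemma 3.1.** *If a one-tape program decides a guarded set, then it has a separated set $X\subseteq K$ with $\mu(X)=\mu(K)$.*

**Proof:** We construct a decreasing sequence of $n$-separated sets $X_n$, each of full measure in $K$, and take their intersection. Start with $X_0=K$.

Given $X_n$, apply the Recurrence Lemma to it for every $I_k$ and every $e$. Remove the countably many exceptional null sets to obtain $X_{n+1}$. We must show that no member of $X_{n+1}$ halts in phase $n$, and that no two distinct finite variants in it collide in phase $n$.

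Suppose $x\in X_{n+1}$ halts in phase $n$ with answer $c$. Constant reals stutter, so $x(k)\neq c$ for some $k$. Choose $i<j$ in $I_k$, beyond all cells visited in phase $n$, at which $x$ has the same finite history. By (P), the answer on $x^{i,j}$ is also $c$. This contradicts $(\ast)$.

Suppose that $x$ and $\tilde x=x+e$ lie in $X_{n+1}$ and collide in phase $n$, where $e$ has finitely many $1$s and $e(k)=1$. Choose $i<j$ in $I_k$ with finite histories
$$H_n(x,i)=H_n(x,j)\qquad\text{and}\qquad H_n(\tilde x,i)=H_n(\tilde x,j).$$
We may take $i$ beyond all cells that either computation visits in phase $n$ up to the common configuration. Let $y$ be the tape of that configuration. By (P), both $x^{i,j}$ and $\tilde x^{i,j}$ reach the tape $y^{i,j}$, with the same state and head position. They therefore receive the same answer. Since $x(k)\neq\tilde x(k)$, this again contradicts $(\ast)$. ∎

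**Theorem 3.2.** *The $\Sigma^0_1$ set $G$ is decidable in $\omega$ steps. Every one-tape program deciding it takes at least $\omega^2$ steps on a set of measure greater than $49/50$.*

**Proof:** A three-tape machine searches for the first stutter, and answers $0$ at stage $\omega$ if there is none. Since $G$ is guarded, the Guard Lemma gives the lower bound. ∎

## §4. The lost time cannot be made up

A one-tape machine might still put its first $\omega^2$ steps to good use, and so fall less far behind on a longer computation. We show that it cannot. With high probability, its entire tape at stage $\omega^2$ is given by a $\Pi^0_3$ formula. Primes below denote the classical Turing jump.

**Prediction Lemma 4.1.** *Uniformly in a one-tape program $q$ and a rational $\varepsilon>0$, there is a function $P:\mathbb R\to\mathbb R$ such that the relation $P(x)(m)=1$ is $\Pi^0_3$ and the following holds. If $q$ decides a guarded set, then $P(x)$ is the tape of $q$ at stage $\omega^2$ for all $x\in K$ outside a set of measure at most $\varepsilon$.*

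**Proof:** We first recall the argument of Sacks and Stillwell that $y'\leq_T y\oplus0'$ almost everywhere (see [Sti72]). Given a rational $\eta>0$, the oracle $0'$ can find, for each $k$, a clopen subset of the $\Sigma^0_1$ set $\{y\mid k\in y'\}$ that omits measure at most $\eta2^{-k-1}$ of it. So there is a procedure, uniform in $\eta$, that computes $y'$ correctly from $y\oplus0'$ outside a Borel set $S_\eta$ of measure at most $\eta$.

Next, suppose that a phase begins with tape $y$, and either repeats a configuration or sends the head to infinity. Then the tape at the next limit is uniformly computable from $y'$. Indeed, we ask whether a configuration repeats. If so, we read the $\limsup$ off the loop. If not, we find for each cell a time after which the head never returns to it.

Now put
$$\delta_n=\varepsilon2^{-n-2}\qquad\text{and}\qquad\eta_n=\delta_n/|\Gamma(n,\delta_n)|.$$
Starting from $y_0=x$, alternate the two procedures, using $\eta_n$ when computing the jump of $y_n$. This defines a Turing functional, uniformly in $q$ and $\varepsilon$, which attempts to compute all the reals $y_n(x)$ from $x\oplus0'$.

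Suppose $q$ decides a guarded set, and take $X$ from the Guard Lemma. By the Measure Lemma, the attempt succeeds for almost every $x\in X$ such that $y_n(x)\notin S_{\eta_n}$ for all $n$. By the same lemma, the remaining members of $X$ have measure at most $\sum_n2\delta_n=\varepsilon$.

Finally, let $P(x)(m)=1$ if for infinitely many $n\geq1$ there is a $t$ with the following property: the functional produces the first $t+m+1$ digits of its $n$th real, and $q$, started on these digits in the limit state, has a $1$ in cell $m$ after $t$ steps. This condition is $\Pi^0_2$ in $x\oplus0'$, and hence $\Pi^0_3$ in $x$. When the attempt succeeds, it is exactly the $\limsup$ rule at $\omega^2$. ∎

We will use two facts from the earlier papers. First, several programs at once, or a program given by its index, can be simulated on three tapes with $\omega$ steps for each $\omega$ simulated steps. Second, every recursive limit ordinal $\lambda$ has a *clock*: a program, run on a blank tape, with a flag cell that first shows $1$ at a limit stage at stage $\lambda$. Indeed, recursive ordinals are clockable [HamLew00, Theorem 3.1], and the second lemma under [HamSea01, Theorem 3.1] constructs such a flag for each clockable limit of clockable ordinals. The earlier stages at which the flag shows $1$ are cofinal in $\lambda$ and have order type $\omega$.

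**Lower Bound Theorem 4.2.** *Let $\alpha=\omega+\beta$ be a recursive limit ordinal. There is a set $A$, decidable in $\alpha$ steps, such that every one-tape program deciding $A$ takes at least $\omega^2+\beta$ steps on a set of positive measure.*

**Proof:** Theorem 3.2 covers $\beta=0$, so assume that $\beta$ is a limit ordinal. Let $q_0,q_1,\dots$ list the one-tape programs.

The bound on the probability of stuttering shows that $\mu(K\cap[\sigma])$ is computable uniformly in $\sigma$. Every cylinder meeting $K$ in positive measure contains two disjoint cylinders that do so. We can therefore compute pairwise disjoint cylinders $C_e$ and rationals $\varepsilon_e$ with $0<\varepsilon_e<\mu(K\cap C_e)$.

Let $P_e$ be the prediction for $q_e$ and $\varepsilon_e$. Let $D_e$ be the set of $x$ such that $q_e$, started in the limit state on the tape $P_e(x)$, halts with answer $1$ in fewer than $\beta$ steps. Put
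$$A=G\cup\Bigl(K\setminus\bigcup_e(C_e\cap D_e)\Bigr).$$
This set is guarded. If $q_e$ decides it, then for a set of $x\in K\cap C_e$ of positive measure, $q_e$ reaches stage $\omega^2$ with tape $P_e(x)$. Suppose it halted before $\omega^2+\beta$ on such an $x$. Its answer would be $1$ if and only if $x\in D_e$, that is, if and only if $x\notin A$. This is impossible, so the lower bound holds.

It remains to decide $A$ in $\alpha$ steps. Suppose first that $\beta=\omega\cdot(n+1)$. Each limit adds two quantifiers to the definition of the tape. Starting from $P_e(x)$, the tape after $k$ limits is thus uniformly $\Pi^0_{2k+3}$ in $x$. So the relation $x\in D_e$ is $\Sigma^0_{2n+4}$, and $A$ is $\Pi^0_{2n+4}$.

Every $\Pi^0_{2m}$ set is decidable in $\omega\cdot m$ steps. For in one phase, a machine holding a real $z$ can write a complete $\Pi^0_2(z)$ set on a fresh track, by flashing cell $k$ of the track whenever a new number enters the $k$th set computably enumerable in $z$. After $m-1$ such phases, one $\Pi^0_2$ question remains. In the last phase the machine answers it by flashing the first output cell, and a mark on the first scratch cell tells it to halt at the limit. Hence $A$ is decidable in $\omega\cdot(n+2)=\alpha$ steps.

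Now suppose that $\beta\geq\omega^2$, so that $\alpha=\beta$. Run a clock for $\alpha$ throughout, with its flag on the first scratch cell. In finitely many phases, decide whether $x\in G$, whether $x\in K$, and which $C_e$, if any, contains $x$. This determines the answer unless $x\in K\cap C_e$. In that case write out $P_e(x)$ in finitely many more phases, set the answer to $1$, and simulate $q_e$ from the limit state on $P_e(x)$. Change the answer to $0$ if the simulation halts with answer $1$. Halt when the clock reaches $\alpha$. Since $\omega\cdot k+\beta=\beta$ for finite $k$, exactly the stages below $\beta$ have then been simulated. ∎

Hamkins and Seabold proposed to repair the one-tape model with a finite scratch pad in front of the tape and a wider head. These additions restore all computable functions, but they do not restore the lost time. A plain machine can shift its input to make room for the pad and then simulate the enhanced machine, turning time $t$ into less than $\omega+t+\omega$. So Theorems 3.2 and 4.2 hold for the enhanced machines too. So does the bound $\omega^2$ for stretching, since $s(x)$ preceded by the final contents of the pad is still a one-to-one rigid function of $x$.

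## §5. No more time need be lost

To meet the lower bound we improve the simulation of [HamSea01] at both ends. First, the initial $\omega$ steps can be simulated during the stretching.

**Theorem 5.1.** *For every program $p$ with finitely many tapes there is a one-tape program $q$ with the following property. Whenever $p$ takes $\omega+\beta$ steps on an input, $q$ gives the same answer in fewer than $\omega^2+\beta+\omega$ steps.*

**Proof:** The tape of $q$ will have a finite header of flags, followed by blocks of a fixed length. Each block begins and ends with $1$. It holds one column of the tapes of $p$, some spare cells, and marks for the first block, the last block and the simulated head.

In phase $0$, the program shifts the input to make room for the header and the first two blocks. In each later phase below $\omega^2$, it flashes a header flag and performs one step of $p$ in the blocks. It then creates a new last block from the next input digit, shifting the rest of the input to the right. The simulated head never outruns the blocks, and blocks once created do not move.

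The header flag identifies stage $\omega^2$. By then each data cell has passed through the values that its counterpart takes during the first $\omega$ steps of $p$. The blocks therefore hold the tapes of $p$ at stage $\omega$. The program records this permanently in the header and continues the simulation cell for cell, as in the Simulation Lemma of [HamSea01]. Each further step of $p$ takes boundedly many steps, and limits are simulated correctly. When $p$ halts, $q$ copies the answer to cell $0$ and halts. ∎

Second, for recursive time bounds, no final phase is needed to erase the tape.

**Efficiency Theorem 5.2.** *Let $\alpha=\omega+\beta$ be recursive, and let $A$ be decidable in $\alpha$ steps. Then for some finite $k$, a one-tape program decides $A$ within $\omega^2+\beta+k$ steps, with output always $1000\cdots$ or $0000\cdots$.*

**Proof:** Let $\lambda=\omega+\beta_0$ be the largest limit ordinal that is at most $\alpha$, and put $\lambda^*=\omega^2+\beta_0$. Using extra tapes, arrange that the program $p$ deciding $A$ never halts before $\lambda$. If it finishes early, it records that fact and the answer in the first column and idles. Also let it run a clock for $\lambda$, and a clock for $\lambda'$ if $\lambda=\lambda'+\omega$ with $\lambda'$ a limit. There is then a fixed $r$ such that the first $r$ columns contain the clock flags and, at stage $\lambda$, determine the answer.

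We modify the simulation in Theorem 5.1. The header and the first $r$ blocks stay in place, and we open a growing gap of $0$s after them. The head can cross this gap, since blocks begin and end with $1$. We make the length of the gap tend to infinity as the time approaches $\lambda^*$. There are three cases.

If $\lambda=\omega$, then once $r+1$ blocks exist, follow each phase by an extra phase that shifts everything beyond the gap one cell to the right. The total time is still $\omega^2$.

If $\lambda$ is a multiple of $\omega^2$, insert such a shifting phase after each simulated phase, other than the first, in which the clock flag shows $1$. Only finitely many shifts precede any simulated stage below $\lambda$. Hence the blocks are eventually stationary before each simulated limit below $\lambda$, and these limits are computed correctly. The inserted phases do not change the total time $\lambda^*$. There are infinitely many of them, so the gap grows without bound.

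If $\lambda=\lambda'+\omega$ with $\lambda'$ a limit, make no change until the clock announces $\lambda'$. The final phase is a classical computation, which we carry out in a finite work area on the spare cells of the blocks. In round $t\geq1$, copy the data of block $r+t$ into the work area, move the work area beyond that block, and erase the block. Then perform one step of $p$, updating the first $r$ columns in place and the others in the work area. Each round takes finitely many steps.

In every case the machine recognizes stage $\lambda^*$ from the header and the clock flags. At that stage the first $r$ blocks hold the first $r$ columns of $p$ at stage $\lambda$, and all later cells are $0$. In boundedly many steps the machine reads off the answer, erases the header and these blocks, writes the answer and halts. ∎

This completes the proof of Main Theorem 1, and it locates the point at which the extra tapes stop saving more than finitely many steps.

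**Corollary 5.3.** *Let $\alpha$ be an infinite recursive ordinal. Every set decidable in $\alpha$ steps is one-tape decidable in fewer than $\alpha+\omega$ steps if and only if $\alpha\geq\omega^3$.*

**Proof:** If $\alpha=\omega+\beta\geq\omega^3$, then $\omega^2+\beta=\alpha$, and Theorem 5.2 applies. If $\alpha<\omega^3$, let $\omega+\beta_0$ be the largest limit ordinal that is at most $\alpha$. Then $\omega^2+\beta_0\geq\alpha+\omega$, and Theorem 4.2 gives a counterexample. ∎

Theorem 5.1 applies to arbitrary halting times, but our method of cleaning the tape needs a clock. We have not settled whether the clock can be dispensed with.

**Open Question 5.4.** *For programs deciding sets, does Theorem 5.1 remain true if all output digits after the first must be $0$?*

## §6. Finite time

The same shortage of space arises in classical complexity theory. An *overhead-free* machine, in the sense of Hemaspaandra, Mukherji and Tantau [HemMukTan04], has one tape holding a finite input between two fixed endmarkers. It may write only symbols of the input alphabet, which for us is $\{0,1\}$. The languages accepted by deterministic and by nondeterministic machines of this kind form the classes DOF and NOF.

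Those authors show that DOF contains all deterministic context-free languages and some PSPACE-complete languages, and that NOF contains all context-free languages. With arbitrary tape alphabets, the comparison between determinism and nondeterminism is Kuroda's problem on linear bounded automata [Kur64]. Our argument does not address that problem, but it settles the overhead-free version.

**Theorem 6.1.** *There is a language in deterministic logarithmic space that is accepted in polynomial time by a nondeterministic overhead-free machine, and is accepted by no deterministic overhead-free machine. In particular, $\mathrm{DOF}\neq\mathrm{NOF}$.*

**Proof:** For $N\geq2$, let $m(N)$ be the exponent of $2$ in $\lfloor\log_2N\rfloor$ minus the exponent of $3$ in it. The function $m$ takes each integer value on arbitrarily long intervals. Let $L$ consist of the binary words $x$, of length $N\geq2$, such that
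$$x(m(N)\bmod N)=1.$$
This language is decidable in logarithmic space.

A nondeterministic machine guesses a cell containing $1$ and overwrites all other cells with $0$. It must then test whether the resulting word belongs to $L$. Each group of $16$ cells now has at most $17$ possible contents, which can be recoded in $5$ cells. An incomplete last group can be kept in the finite control. The other $11$ cells of each group provide head marks and a work tape of linear size. This suffices to run the logarithmic-space test in polynomial time, with short inputs handled by a table.

Now suppose a deterministic overhead-free machine with state set $Q$ accepts $L$. We may assume that it clears the tape and moves to the left end before accepting, so that there is one accepting configuration for each length. For length $N$ there are at most $|Q|(N+2)2^N$ configurations, and there are $2^{N-1}$ accepted inputs. Put $T=4|Q|(N+2)$.

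Some two accepted inputs $x\neq\tilde x$ reach a common configuration, each within $T$ steps. For otherwise at most one accepted input finishes within $T$ steps. The others number at least $2^{N-2}$, and each has $T+1$ configurations of its own, which is too many.

Consider these two runs up to the common configuration. Their crossing sequences at the $N-1$ interior boundaries have total length at most $2T$. For $N\geq4$, at least half of these boundaries therefore carry a pair of crossing sequences of total length at most $32|Q|$. When $N$ is large, two boundaries $i<j$ carry the same pair. Cut the words there, writing
$$x=uvw,\qquad\tilde x=\tilde u\tilde v\tilde w,$$
and let $u'v'w'$ be the tape of the common configuration. The head ends outside $v'$, since it has crossed the two boundaries equally often. By repeated splicing, for every $k\geq1$ the inputs $uv^kw$ and $\tilde u\tilde v^k\tilde w$ reach a common configuration with tape $u'(v')^kw'$. So either both belong to $L$ or neither does.

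The words $x$ and $\tilde x$ differ somewhere before $j$ or somewhere from $j$ on. Accordingly, the two pumped words differ at a fixed distance from the left end or at a fixed distance from the right end. Thus there is an integer $c$ such that, for every $k$, they differ at position $c\bmod N_k$, where $N_k=N+(k-1)(j-i)$ is their length. The lengths $N_k$ form an infinite arithmetic progression, so $m(N_k)=c$ for some $k$. For that $k$ exactly one of the two words belongs to $L$, a contradiction. ∎

**Open Question 6.2.** *Is there a context-free language outside DOF?*
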